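\documentclass[preprint,12pt]{elsarticle}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newdefinition{definition}{Definition}
\newdefinition{example}{Example}
\newdefinition{observation}{Observation}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\sreset}{\mathcal{S}_r}
\newcommand{\dd}{\mathinner{.\,.}}
\newcommand{\sa}{\mathtt{a}}
\newcommand{\sbb}{\mathtt{b}}
\newcommand{\dol}{\texttt{\$}}
\newcommand{\htag}{\texttt{\#}}
\newcommand{\amp}{\texttt{\&}}
\newcommand{\sre}{\mathtt{sre}}
\newcommand{\fact}{\mathcal{F}}
\newcommand{\ops}{\{\mathtt{ins},\mathtt{del},\mathtt{sub},\mathtt{rot}\}}

\begin{document}

\begin{frontmatter}

\title{Smallest Suffixient Sets: \texorpdfstring{\\}{} Tight Sensitivity to Edits, Rotations, and Reversals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The size $\chi$ of a smallest suffixient set is a repetitiveness measure that bounds the space needed to search a string to which one has random access. We determine, including the leading constants, how much $\chi$ can grow when a string of length $n$ is edited, rotated, or reversed.

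First, we show that the largest additive increase caused by one insertion, deletion, substitution, or rotation is $2\sqrt n+O(n^{1/4})$, and that binary strings attain it. We also show that these operations take $\chi$ to at most $3\chi+O(1)$, and that the factor $3$ is optimal. This proves two conjectures of Fujimaru, Navarro, Romana, and Urbina.

Secondly, we show that the largest additive increase caused by reversal is $n/4+O(1)$, and that the optimal factor on an alphabet of size $\sigma\ge2$ is $2-2/\sigma$. Thus the known factor $2$ cannot be improved on general alphabets, whereas reversing a binary string changes $\chi$ by at most one.
\end{abstract}

\end{frontmatter}

\section{Introduction}

Indexes for repetitive string collections are compared by expressing their size in terms of repetitiveness measures~\cite{Nav21}. One of the newest measures is $\chi$, the size of a smallest \emph{suffixient set}~\cite{DGLMP23}. Storing $\chi$ text positions, and having access to the text, is enough to locate an occurrence of a pattern and to compute maximal exact matches~\cite{Cen24}. It is now known that every string can be represented in $O(\chi)$ words~\cite{SB26}, and that smallest suffixient sets can be maintained online~\cite{FNRU26,KK26}.

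Since collections change, it is natural to ask how much a measure can grow after a simple modification of the string. Akagi et al.~\cite{AFI23} called this the \emph{sensitivity} of the measure. For example, one edit increases the sizes of the smallest string attractor and of the smallest bidirectional macro scheme by $\Theta(\sqrt n)$ in the worst case~\cite{AFI23,FSNI25}, and multiplies the size of the CDAWG by at most a constant~\cite{HFI26}. Bannai et al.~\cite{Ban26} study the effect of reversal on several measures.

The sensitivity of $\chi$ was first considered by Navarro et al.~\cite{NRU25}. The best bounds we know of are those of Fujimaru et al.~\cite{FNRU26}, listed in Table~\ref{tab:results}. For edits and rotations they give strings on which $\chi$ grows by about $\sqrt n$ and by a factor close to $3/2$, while their upper bounds are the trivial $O(n)$ and a polylogarithmic factor. They conjecture that the additive sensitivity is $\Theta(\sqrt n)$ and that the multiplicative sensitivity is constant. For reversal, they place the worst-case factor between $4/3$ and $2$.

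\begin{table}[t]
\centering\small
\begin{tabular}{llccc}
\hline
 & & \multicolumn{2}{c}{Previous bounds~\cite{FNRU26}} & This paper\\
Operation & Growth & lower & upper & (tight)\\
\hline
edit, rotation & additive & $\Omega(\sqrt n)$ & $O(n)$ & $2\sqrt n+O(n^{1/4})$\\
edit, rotation & factor & $3/2$ & $O(\log^2 n)$ & $3$\\
reversal & additive & $n/5-O(1)$ & $O(n)$ & $n/4+O(1)$\\
reversal & factor & $4/3$ & $2$ & $2-2/\sigma$\\
\hline
\end{tabular}
\caption{Worst-case growth of $\chi$. Factors are limits as $\chi\to\infty$. Alphabets are unrestricted, except in the last entry, where $\sigma\ge2$ is the alphabet size. The $O(\log^2n)$ bound is the worst case of a finer one in terms of substring complexity.}
\label{tab:results}
\end{table}

In this paper we prove both conjectures, and we find the leading constant in all four rows of the table (Theorems~\ref{thm:additive} and~\ref{thm:multiplicative}). We first reduce edits and rotations to one operation: appending to a string a copy of one of its substrings. All the growth is then caused by the minimal intervals that contain the first occurrence of a substring and cross the point of concatenation. We count those intervals once against $n$ and once against $\chi$. For reversal, we read both $\chi(w)$ and $\chi(w^R)$ from one family of bipartite graphs.

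Several ingredients come from earlier work. Lemma~\ref{lem:step} refines the analysis of appending a symbol in~\cite{FNRU26}. Bounding a number of intervals through a common position by spacing out other occurrences of their contents is the approach of Fujimaru, Mieno, and Inenaga~\cite{FMI25}, who proved that $O(\sqrt n)$ minimal unique substrings contain any given position. We use a different spacing argument in order to obtain the exact constant. Our binary lower bound packs more densely the substrings $\sbb^i\sa\sbb^j$ used in~\cite{FNRU26,FMI25}. Finally, the bipartite graphs are the \emph{extension graphs} of combinatorics on words~\cite{Ber15}, and our Eq.~\eqref{eq:euler} is a finite version of Cassaigne's identity for bispecial factors~\cite{Cas97}.

\section{Preliminaries}

For a string $w=w[1\dd n]$, we write $\fact_w$ for its set of substrings, including the empty string $\epsilon$, and $w^R$ for its reverse. The \emph{content} of an interval $[s\dd e]$ of positions is $w[s\dd e]$. A set of strings is \emph{suffix-free} (\emph{prefix-free}) if no member is a suffix (prefix) of another.

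A string $x$, or an interval with content $x$, has \emph{period} $p\ge1$ if $x[i]=x[i+p]$ for all $1\le i\le|x|-p$. If two intervals of period $p$ share at least $p$ positions, then their union has period $p$. By the theorem of Fine and Wilf~\cite{FW65}, a string of length at least $p+q$ with periods $p$ and $q$ has period $\gcd(p,q)$.

\subsection{Suffixient sets and the measure \texorpdfstring{$\chi$}{chi}}

We use the notation of~\cite{FNRU26}.

\begin{definition}[\cite{Cen24,FNRU26}]
A string $u$ is \emph{right-maximal} in $w$ if $ua,ub\in\fact_w$ for two symbols $a\ne b$. In that case, each $ua\in\fact_w$ is a \emph{right-extension}. The right-extensions form the set $E_r(w)$. Those that are not a proper suffix of another are \emph{supermaximal} and form the set $\sreset(w)$, whose size is $\sre(w)$.
\end{definition}

A \emph{suffixient set} is a set of positions such that every right-extension has an occurrence ending at one of them. The measure $\chi(w)$ is the minimum size of a suffixient set of $w\dol$, where $\dol$ is a symbol not in $w$. Equivalently, $\chi(w)=\sre(w\dol)$. Nonempty suffixes of right-extensions are right-extensions, and a string has at most one suffix in a given suffix-free set. The latter fact gives the following.

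\begin{observation}\label{obs:minmax}
The value $\sre(w)$ is the maximum size of a suffix-free subset of $E_r(w)$. It is also the minimum size of a set of strings whose suffixes include all of $E_r(w)$. In particular, $\sre(x)\le\sre(w)$ for every $x\in\fact_w$.
\end{observation}

We will use the fact~\cite[Lemma~2]{FNRU26} that, for every string $w$ and symbol $c$,
\begin{equation}\label{eq:append}
\sre(w)\le\sre(wc)\le\sre(w)+2.
\end{equation}
In particular, $\sre(w)\le\chi(w)\le\sre(w)+2$.

\subsection{String operations and sensitivity}

The sets $\mathtt{ins}(w)$, $\mathtt{del}(w)$, and $\mathtt{sub}(w)$ contain the results of inserting, deleting, and substituting one symbol in $w$. We also let $\mathtt{rot}(w)=\{xy\mid w=yx\}$ and $\mathtt{rev}(w)=\{w^R\}$. For an operation $\rho$, the \emph{additive sensitivity} $AS_{\chi,\rho}(n)$ is the maximum of $\chi(w')-\chi(w)$ over all $w$ of length $n\ge1$ and all $w'\in\rho(w)$. The \emph{multiplicative sensitivity} $MS_{\chi,\rho}(n)$ is the maximum of $\chi(w')/\chi(w)$. The alphabet is arbitrary unless we say otherwise.

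\section{Fresh Intervals and Extension Graphs}

This section introduces our two tools. The first is for edits and rotations, and the second is for reversal.

\subsection{Fresh intervals}

\begin{definition}[Minimal Fresh Intervals]
A nonempty interval $[s\dd e]$ of a string $S$ is \emph{fresh} if its content has no occurrence starting before $s$. It is a \emph{minimal fresh interval} (MFI) if, in addition, none of its proper subintervals is fresh. The \emph{gain} of this MFI is $\sre(S[1\dd e])-\sre(S[1\dd e-1])$.
\end{definition}

An interval that contains a fresh interval is fresh. No MFI contains another, so the MFIs have distinct starts and distinct ends, which appear in the same order. By Eq.~\eqref{eq:append}, every gain is $0$, $1$, or $2$.

\begin{lemma}\label{lem:step}
Let $X=S[1\dd e-1]$ and $a=S[e]$.
\begin{enumerate}
\item If $x\in E_r(Xa)\setminus E_r(X)$, then an MFI of length at most $|x|$ ends at $e$.
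\item If an MFI of positive gain ends at $e$ and has content $cVa$, where $c$ is a symbol, then $V$ has at least two occurrences that are followed, within $X$, by a symbol other than $a$.
\end{enumerate}
\end{lemma}

\begin{proof}
For Claim 1, let $u$ be $x$ without its last symbol, and take a second extension $x'\ne x$ of $u$ in $Xa$. One of $x,x'$ does not occur in $X$, so it is the suffix $ua$ of $Xa$. The other ends with a symbol different from $a$ and occurs in $X$. Hence $[e-|u|\dd e]$ is fresh and $[e-|u|\dd e-1]$ is not. The shortest fresh interval ending at $e$ is therefore an MFI, and its length is at most $|x|$.

For Claim 2, minimality gives $Va\in\fact_X$ and $cVb\in\fact_X$ for some symbol $b$. Freshness gives $cVa\notin\fact_X$, so $b\ne a$. Suppose that only one occurrence of $V$ is followed within $X$ by a symbol other than $a$. This occurrence is then preceded by $c$ and followed by $b$. If $dV$ were right-maximal in $X$ for a symbol $d$, we would have $d=c$ and $dVa\in\fact_X$, which is false. Thus $Va,Vb\in\sreset(X)$.

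By the first paragraph, every $x\in E_r(Xa)\setminus E_r(X)$ extends a suffix $u$ of $X$ that ends with $V$. So $x$ is a suffix of $Xa$ or of $Xb$. Replacing $Va,Vb$ by $Xa,Xb$ in $\sreset(X)$ gives $\sre(X)$ strings whose suffixes include $E_r(Xa)$. By Observation~\ref{obs:minmax} the gain is $0$, a contradiction.
\end{proof}

The next lemma lets us treat the three edit operations and rotations together.

\begin{lemma}\label{lem:reduction}
Let $w'\in\rho(w)$ with $\rho\in\ops$. There are strings $T$ and $y\in\fact_T$ such that $|T|\le|w|+2$, $\sre(T)\le\chi(w)+2$, and $\chi(w')\le\sre(Ty)+2$.
\end{lemma}

\begin{proof}
For a rotation, write $w=yx$ and $w'=xy$, and take $T=w$. For an edit, write $w=xuy$ and $w'=xu'y$ with $|u|,|u'|\le1$, and take $T=y\dol xu'$. No right-maximal substring of $w\dol w$ contains $\dol$, so $E_r(w\dol w)=E_r(w\dol)$. As $y\dol x$ is a substring of $w\dol w$, we get $\sre(T)\le\sre(y\dol x)+2\le\chi(w)+2$. In both cases $w'$ is a suffix of $Ty$, which gives the last inequality.
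\end{proof}

Both upper bounds for edits use the following setting. Let $S=Ty$ with $y\in\fact_T$, and let $N=|T|$. When comparing positions, we regard $S[0]$ and $S[|S|+1]$ as two \emph{sentinels} that occur nowhere else. No interval inside $y$ is fresh. Hence every MFI that ends after $N$ contains both $N$ and $N+1$, and we call it \emph{crossing}. By Lemma~\ref{lem:step}, $\sre(S)-\sre(T)$ is the total gain of the crossing MFIs.

Given any $m$ crossing MFIs, we list them from left to right as $[s_i\dd e_i]$, for $i\in[1\dd m]$. We write their contents as $c_iV_ia_i$, so that $V_i$ is the content of the \emph{interior} $I_i=[s_i+1\dd e_i-1]$. Since the starts are distinct, and so are the ends,
\begin{equation}\label{eq:stairs}
s_i\le N-m+i,\qquad e_i\ge N+i,\qquad |V_i|\ge m-1.
\end{equation}

\subsection{Extension graphs}

\begin{definition}[Extension Graph, cf.~\cite{Ber15}]
For $v\in\fact_w$, the bipartite graph $G_v$ has an edge between a \emph{left vertex} $c$ and a \emph{right vertex} $a$ for each pair of symbols such that $cva$ occurs in $\dol w\dol$. It has no isolated vertices.
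\end{definition}

A vertex $\dol$, on either side, always has degree one.

\begin{lemma}\label{lem:components}
Consider all the connected components of all the disconnected graphs $G_v$, for $v\in\fact_w$. Exactly $\chi(w)$ of them have only one right vertex, and exactly $\chi(w^R)$ of them have only one left vertex.
\end{lemma}

\begin{proof}
We have $va\in E_r(w\dol)$ if and only if $a$ is one of at least two right vertices of $G_v$. We have $cva\in E_r(w\dol)$ if and only if $c$ is a neighbor of $a$ of degree at least two. So $va$ is supermaximal exactly when $a$ is the only right vertex of its component and $G_v$ has another component. Reversing $w$ exchanges the two sides of every graph.
\end{proof}

\section{Additive Sensitivity of \texorpdfstring{$\chi$}{chi}}

We prove the following theorem through a sequence of lemmas, which are combined at the end of the section.

\begin{theorem}\label{thm:additive}
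The additive sensitivity of $\chi$ satisfies:
\begin{enumerate}
\item $2\sqrt n-O(1)\le AS_{\chi,\rho}(n)\le2\sqrt n+O(n^{1/4})$ for $\rho\in\ops$, where the lower bound holds on binary strings;
\item $n/4-O(1)\le AS_{\chi,\mathtt{rev}}(n)\le(n+1)/4$.
\end{enumerate}
\end{theorem}

\subsection{Edit operations and rotations}

If $m$ crossing MFIs have positive gain, then their interiors have $2m$ earlier occurrences, each of length at least $m-1$. We show that almost all of these occurrences use up about $m/2$ positions of $T$, so that $m^2$ is at most about $N$.

\begin{lemma}\label{lem:add-upper}
If $y\in\fact_T$ and $N=|T|$, then $\sre(Ty)\le\sre(T)+2\sqrt N+O(N^{1/4})$.
\end{lemma}

\begin{proof}
Consider the $m$ crossing MFIs of $S=Ty$ that have positive gain. It suffices to prove $m\le\sqrt N+O(N^{1/4})$. Let $h=\lceil\sqrt m\rceil$. We may assume that $m-1\ge2h$, since otherwise $m=O(1)$.

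\medskip\noindent\textbf{Markers.}
We first choose at most two intervals of length $2h$, called \emph{markers}, such that no marker has a period smaller than $h$, and all but $O(h)$ of the interiors contain a marker. By Eq.~\eqref{eq:stairs}, all but $2h$ interiors contain $C=[N-h+1\dd N+h]$. If $C$ has no period smaller than $h$, then it is the only marker.

Otherwise, let $p<h$ be a period of $C$, and let $[\lambda\dd\tau]$ be the maximal interval of period $p$ containing $C$. The markers are $[\lambda-1\dd\lambda+2h-2]$ and $[\tau-2h+2\dd\tau+1]$, each provided that it lies in $[1\dd|S|]$. If the first had a period $q<h$, then
\[
S[\lambda-1]=S[\lambda-1+q]=S[\lambda-1+q+p]=S[\lambda-1+p],
\]
contradicting the maximality of $[\lambda\dd\tau]$. The second is symmetric. An interior $I_i\supseteq C$ that contains no marker lies inside $[\lambda\dd\tau]$. Then either $e_i=\tau+1$ or $\lambda-1\le s_i<\lambda+p$, because otherwise $S[s_i\dd e_i]$ would also occur $p$ positions earlier. This accounts for at most $p+2$ indices.

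Discard the indices $i$ such that $I_i$ contains no marker. For each remaining $i$, fix a marker in $I_i$ and call its start $\mu_i$. By Eq.~\eqref{eq:stairs}, we can extend this marker to an interval
\[
K_i=[\mu_i-\ell_i\dd\mu_i+2h-1+r_i]\subseteq I_i,\qquad \ell_i,r_i\ge0,\quad \ell_i+r_i=m-1-2h.
\]

\noindent\textbf{Sources.}
By Lemma~\ref{lem:step}, for each $i$ we can fix two values $d>0$ such that $V_i$ occurs at $I_i-d$ and $S[e_i-d]\ne S[e_i]$. We call the pairs $(i,d)$ \emph{sources}. For a source, let $\alpha\le s_i$ be the largest position with $S[\alpha]\ne S[\alpha-d]$. It exists because of the sentinel, and $\alpha\ge d$. Thus $S[q]=S[q-d]$ holds for $\alpha<q<e_i$ and fails at the two \emph{endpoints} $\alpha$ and $e_i$.

The interval $[\alpha+1\dd e_i-1]$ is not fresh, so for $i>1$ it does not contain $[s_{i-1}\dd e_{i-1}]$. Hence $s_{i-1}\le\alpha\le s_i$. It follows that each position is an endpoint of at most four sources.

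Now consider all pairs $(\mu,\nu)$ such that a marker starts at $\mu$, its content also occurs starting at $\nu\ne\mu$, and $\nu$ is within distance $m$ of the start of some marker. The occurrences of the content of a marker start at least $h$ positions apart, so there are $O(m/h)=O(h)$ pairs. For each pair, let $j,j'\ge0$ be smallest such that $S[\mu+j]\ne S[\nu+j]$ and $S[\mu-j']\ne S[\nu-j']$. We call these four positions \emph{special}. After discarding the sources that have a special endpoint, $M\ge2m-O(h)$ sources remain.

\medskip\noindent\textbf{Separation.}
Let $(i,d)$ and $(i',d')$ be distinct remaining sources, with left endpoints $\alpha$ and $\alpha'$, and let $t'=\mu_{i'}-d'$. We claim that
\begin{equation}\label{eq:separation}
[t'\dd t'+2h-1]\not\subseteq K_i-d.
\end{equation}
First, $d\ne d'$. Indeed, $e_i$ is the first position $q>N$ with $S[q]\ne S[q-d]$, so $d$ determines $i$. If the claim fails, then $(t'+d',t'+d)$ is therefore one of the pairs $(\mu,\nu)$ above.

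Read $S$ rightwards from the three positions $t'$, $t'+d$, and $t'+d'$. The second reading first differs from the first reading upon reaching $e_i$, and the third does so upon reaching $e_{i'}$. Consider the first step at which one of these two events happens. The second and third readings agree before this step. They also agree at this step, since otherwise $e_i$ or $e_{i'}$ would be special. So both differ from the first reading, and they reach $e_i$ and $e_{i'}$ simultaneously.

The same argument applies leftwards, to $\alpha$ and $\alpha'$. Hence $[\alpha\dd e_i]$ and $[\alpha'\dd e_{i'}]$ are different intervals with the same content. Both contain an MFI, so both are fresh. This contradiction proves Eq.~\eqref{eq:separation}.

\medskip\noindent\textbf{Counting.}
For every source, $t=\mu_i-d$ lies in $[1\dd N]$. This is clear unless the marker is $[\tau-2h+2\dd\tau+1]$. In that case the shifted marker ends at or before $\tau$ and does not have period $p$, so it starts before $\lambda\le N$.

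Sort the $M$ sources by $t$. For consecutive sources $(i,d)$ and $(i',d')$, with values $t\le t'$, Eq.~\eqref{eq:separation} gives $t'-t>r_i$. With the roles exchanged, it gives $t'-t>\ell_{i'}$. Adding both inequalities over all consecutive pairs, we obtain
\[
(M-2)(m-1-2h)\le2N.
\]
Therefore $m-O(\sqrt m)\le\sqrt N$, which yields $m\le\sqrt N+O(N^{1/4})$.
\end{proof}

The following strings attain the constant $2$.

\begin{lemma}\label{lem:Tm}
Let $T_m=\prod_{i=0}^m\sbb^{m-i}\sa\sbb^i\sa$, with $m\ge2$. If both $T_m$ and $\sbb^m\sa\sbb^m$ are substrings of $w'$, then $\sre(w')\ge\sre(T_m)+2(m-1)$.
\end{lemma}

\begin{proof}
Describe each $\sa$ of $T_m$ by the lengths of the runs of $\sbb$ on its left and on its right. The first $\sa$ of block $i$ has lengths $(m-i,i)$. The second has lengths $(i,m-i-1)$ if $i<m$, and $(m,0)$ if $i=m$.

Fix $i\in[1\dd m-1]$. The string $U_i=\sbb^{m-i}\sa\sbb^i$ occurs only once in $T_m$, where it is followed by $\sa$. In $\sbb^m\sa\sbb^m$ it is followed by $\sbb$. Hence $U_i\sa,U_i\sbb\in E_r(w')\setminus E_r(T_m)$, and neither is a suffix of a member of $\sreset(T_m)$.

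The string $U_i'=\sa\sbb^{m-i-1}\sa\sbb^i$ is right-maximal in $T_m$. It is followed by $\sbb$ around the first $\sa$ of block $i+1$, and by $\sa$ around the second $\sa$ of block $m-i-1$. The proper suffixes of $U_i\sa$ and $U_i\sbb$ are proper suffixes of $U_i'\sa$ and $U_i'\sbb$, so none of them is in $\sreset(T_m)$. Adding the $2(m-1)$ equally long strings $U_i\sa,U_i\sbb$ to $\sreset(T_m)$ thus gives a suffix-free subset of $E_r(w')$.
\end{proof}

\begin{lemma}\label{lem:add-lower}
For every $n\ge25$ and $\rho\in\ops$, there are binary strings $w$ and $w'\in\rho(w)$ with $|w|=n$ and $\chi(w')-\chi(w)\ge2\lfloor\sqrt n\rfloor-22$.
\end{lemma}

\begin{proof}
Let $m=\lfloor\sqrt n\rfloor-3$ and $N=|T_m|=(m+1)(m+2)$. Let $w=T_m\sa^tB$, where $B$ is
\[
\sbb^{2m}\ \text{(Ins)},\qquad \sbb^m\sa\sa\sbb^m\ \text{(Del)},\qquad \sbb^{2m+1}\ \text{(Sub)},\qquad \sbb^m\sa\ \text{(Rot)},
\]
and $t$ is chosen so that $|w|=n$. We have $t\ge2$ because $N+|B|+2\le(m+3)^2$. Take $w'=T_m\sa^t\sbb^m\sa\sbb^m$ for the edits, and $w'=BT_m\sa^t$ for the rotation. Lemma~\ref{lem:Tm} applies in all cases, so $\chi(w')\ge\sre(T_m)+2m-2$.

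We now count the MFIs of $w$ that end after $N$. Since $\sa\sa\sa\notin\fact_{T_m}$, the intervals $[N\dd N+2]$ and $[N+t-2\dd N+t+1]$, with contents $\sa\sa\sa$ and $\sa\sa\sa\sbb$, are fresh. At most two MFIs end at $N+1$ or $N+2$. One that ends later cannot contain $[N\dd N+2]$, so it starts after $N$. No interval inside $[N+1\dd N+t]$ is fresh, so it ends in $B$, and by minimality it starts at $N+t-2$ or later. It also starts at $N+t+1$ or earlier, because $B[2\dd|B|]$ has an earlier occurrence in all four cases.

There are thus at most six such MFIs. Hence $\chi(w)\le\sre(T_m)+14$, and the difference is at least $2m-16$.
\end{proof}

\subsection{String reversal}

We now show that each unit of growth under reversal uses up four positions.

\begin{lemma}\label{lem:rev-add-upper}
For every $w$ of length $n$, we have $\chi(w^R)-\chi(w)\le(n+1)/4$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the set of strings $cv$ such that $G_v$ is disconnected and $c$ is the only left vertex of its component. Call $cv\in\mathcal L$ \emph{wide} if $c$ has degree at least two in $G_v$. The component of any other member of $\mathcal L$ is one edge, and so has only one right vertex. By Lemma~\ref{lem:components}, $\chi(w^R)-\chi(w)$ is at most the number of wide strings.

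Let $P(u)$ be the set of nonempty prefixes of $\dol w$ that end with $u$. Any two such sets are nested or disjoint. The set $\mathcal L$ consists of the reverses of the strings in $\sreset(w^R\dol)$, so it is prefix-free. The occurrences of its members therefore start at distinct positions of $\dol w$, and
\begin{equation}\label{eq:occ}
\sum_{u\in\mathcal L}|P(u)|\le n+1.
\end{equation}
If $u\in\mathcal L$ is a proper suffix of $cv\in\mathcal L$, then $P(cv)\subsetneq P(v)\subseteq P(u)$, because $G_v$ has a second left vertex. In particular, distinct members of $\mathcal L$ have distinct sets $P(\cdot)$.

Call a prefix \emph{single} if it is the only element of $P(u)$ for some $u\in\mathcal L$. Each element of $P(v)$ gives rise to one edge of $G_v$. If $G_v$ is disconnected and one of its components arises from just one element, then that element is single. Every wide $u$ has $|P(u)|\ge2$, and we assign single prefixes to it as follows.
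\begin{enumerate}
\item Suppose $|P(u)|=2$. Let $v$ be the longest common suffix of the two prefixes. They are followed by different symbols, so $G_v$ consists of two disjoint edges. Both prefixes are single, and we assign them to $u$.
\item Suppose $|P(u)|=3$ and $P(u)\supset P(cv)$ for a wide $cv$ with $|P(cv)|=2$. Then $P(v)=P(u)$, and the element of $P(u)\setminus P(cv)$ alone gives rise to the second component of $G_v$. We assign it to $u$.
\item Suppose $|P(u)|=3$ and there is no such $cv$. Let $v$ be a longest right-maximal substring of $w\dol$ that ends with $u$; note that $u$ itself is right-maximal. All left vertices of $G_v$ have degree one, so $G_v$ is disconnected. Since $P(v)\subseteq P(u)$, some component arises from just one prefix. We assign it to $u$.
\end{enumerate}
The sets of size two are pairwise disjoint, and so are those of size three. A prefix assigned in Case 2 or 3 belongs to no set of Case 1. Hence no prefix is assigned twice. Each wide $u$, together with its assigned prefixes, then contributes at least $4$ to the sum in Eq.~\eqref{eq:occ}.
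\end{proof}

\begin{lemma}\label{lem:rev-add-lower}
Let $k\ge2$ and $w=\prod_{i=1}^k\sa_i\,0\,\sbb_i\,1\,\sbb_i\,1\,\sa_i\,0$, a string of length $8k$ over $2k+2$ symbols. Then $\sre(w^R)-\sre(w)\ge2k-4$.
\end{lemma}

\begin{proof}
Each $\sa_i$ is always followed by $0$, and each $\sbb_i$ by $1$. So every right-extension of $w$, other than the strings $0$ and $1$, ends at an odd position. This gives $\sre(w)\le4k+2$.

Consider now the substrings $\sa_i0$, $\sbb_i1$, $0\sbb_i$, $1\sbb_i$ for $i\ge1$, and $0\sa_i$, $1\sa_i$ for $i\ge2$. In each of them, the second symbol has at least two different predecessors in $w$. Their reverses are $6k-2$ right-extensions of $w^R$ of equal length, so $\sre(w^R)\ge6k-2$.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:additive})]
In Claim 1, Lemmas~\ref{lem:reduction} and~\ref{lem:add-upper} give the upper bound and Lemma~\ref{lem:add-lower} gives the lower bound. The upper bound in Claim 2 is Lemma~\ref{lem:rev-add-upper}. For the lower bound, take the string of Lemma~\ref{lem:rev-add-lower} with $k=\lfloor n/8\rfloor$ and append at most seven symbols. This increases $\sre(w)$ by $O(1)$ and does not decrease $\sre(w^R)$.
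\end{proof}

\section{Multiplicative Sensitivity of \texorpdfstring{$\chi$}{chi}}

We now bound the growth in terms of $\chi$ itself. Both bounds below are tight up to an additive constant.

\begin{theorem}\label{thm:multiplicative}
The following statements hold.
\begin{enumerate}
\item Let $\rho\in\ops$. Then $\chi(w')\le3\chi(w)+18$ for all $w$ and all $w'\in\rho(w)$, and so $MS_{\chi,\rho}(n)=\Theta(1)$. There are such pairs with $\chi(w)$ arbitrarily large and $\chi(w')\ge3\chi(w)-36$.
\item Let $\sigma\ge2$. Then $\chi(w^R)\le(2-2/\sigma)\chi(w)+2/\sigma$ for all $w$ with $\sigma$ distinct symbols. There are such strings with $\chi(w)$ arbitrarily large and $\chi(w^R)\ge(2-2/\sigma)\chi(w)-6$.
\end{enumerate}
\end{theorem}

\subsection{Edit operations and rotations}

We return to $S=Ty$ with $y\in\fact_T$ and $N=|T|$. An interval $[s\dd e]$ is \emph{central} if $s\le N+1$ and $e\ge N$. We first show that all repetitions among the central intervals of a given length come from one periodic region.

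\begin{lemma}\label{lem:one-run}
Suppose that two distinct central intervals of length $k\ge1$ have equal contents. Then there are $p\le k$ and a maximal interval $\Pi=[\lambda\dd\tau]$ of period $p$ such that:
\begin{enumerate}
\item[(a)] every central interval of period $p$ lies in $\Pi$;
\item[(b)] any two distinct central intervals of length $k$ with equal contents lie in $\Pi$.
\end{enumerate}
\end{lemma}

\begin{proof}
If two such intervals start $d$ positions apart, then $d\le k$. Their union has length $k+d$, has period $d$, and contains $[N-d+1\dd N+d]$. Let $p$ be the smallest such distance, let $J$ be a corresponding union, and let $\Pi\supseteq J$ be maximal with period $p$. A central interval either lies in $[N-p+1\dd N+p]$ or shares at least $p$ positions with it. This proves (a).

For (b), let $J'$ be the union for a pair at distance $d\ge p$. If $J\subseteq[N-d+1\dd N+d]$, then $|J\cap J'|=k+p\ge d+p$. Otherwise, $J\cap J'$ contains $[N-d+1\dd N+p]$ or $[N-p+1\dd N+d]$. In both cases $J\cap J'$ has length at least $d+p$, so it has period $g=\gcd(p,d)$. As $J'$ has period $d$ and $g$ divides $d$, all of $J'$ has period $g$, and hence period $p$. By (a), $J'\subseteq\Pi$.
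\end{proof}

We will use (a) in the following form: an interval of period $p$ that starts at or before $N+1$, and does not lie in $\Pi$, ends before $N$. Such an interval, extended by one position to the right, lies in $T$.

The next lemma is the main step. Types 1 and 2 in its proof contain the basic idea, and the other two types deal with the periodic region.

\begin{lemma}\label{lem:mult-upper}
If $y\in\fact_T$, then $S=Ty$ has at most $\sre(T)+5$ crossing MFIs. Consequently, $\sre(Ty)\le3\,\sre(T)+10$.
\end{lemma}

\begin{proof}
Consider all the $m$ crossing MFIs. We may assume $m\ge2$, so that $k=\min_i|V_i|\ge1$. By minimality and freshness, $V_i$ has an earlier occurrence preceded by $c_i$ and followed by some $b_i\ne a_i$. It also has an earlier occurrence followed by $a_i$ and preceded by some $c_i'\ne c_i$, which may be the sentinel. We fix one occurrence of each kind.

For a substring $u$ of $S$ of length $k$, let $L(u)$ be the set of symbols that precede it, counting the sentinel $S[0]$, and let $R(u)=\{a\mid ua\in\fact_S\}$. Let $B$ be the sum of $|R(u)|-1$ over the right-maximal $u$ of length $k$. Counting the substrings of length $k+1$ in two ways gives $\sum_u|L(u)|=1+\sum_u|R(u)|$, and so
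\begin{equation}\label{eq:degrees}
\sum_u\bigl(|L(u)|-1\bigr)\le B+1.
\end{equation}
All crossing MFIs have length at least $k+2$. By Lemma~\ref{lem:step}, it follows that
\begin{equation}\label{eq:old}
\text{every right-extension of $S$ of length $k+1$ belongs to $E_r(T)$.}
\end{equation}

The \emph{head} and the \emph{tail} of index $i$ are the intervals formed by the first $k$ and the last $k$ positions of $I_i$. At least one of them is central. Indeed, if $|V_j|=k$, then $I_j$ is central, and hence so are the tails of all $i\le j$ and the heads of all $i\ge j$. The \emph{tag} of $i$ is the string $c_i'u$, where $u$ is the content of its head.

If Lemma~\ref{lem:one-run} applies, take its $p$ and $\Pi=[\lambda\dd\tau]$, and discard the at most two indices with $s_i=\lambda-1$ or $e_i=\tau+1$. Otherwise let $\Pi=\emptyset$; then only Types 1 and 2 below occur. We charge the remaining indices either to their tag or to a \emph{witness}, which is a member of $E_r(T)$.

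\medskip\noindent\textbf{Type 1: the tail is central and does not lie in $\Pi$.}
The witness is $S[e_i-k\dd e_i]$. It is a suffix of the right-extension $V_ia_i$ of $S$, so it is in $E_r(T)$ by~\eqref{eq:old}.

\medskip\noindent\textbf{Type 2: not Type 1, and the head is central and does not lie in $\Pi$.}
We charge $i$ to its tag.

\medskip
For every other index, the head or the tail lies in $\Pi$. We divide those indices into two types.

\medskip\noindent\textbf{Type 3: $s_i<\lambda-1$.}
Here the tail lies in $\Pi$, so $e_i\le\tau$. The witness is $S[\lambda-1\dd e_i]$, a suffix of $V_ia_i$. In each earlier occurrence of $V_i$, the part corresponding to $[\lambda\dd e_i-1]$ has period $p$ and starts before $\lambda$, so it ends before $N$. Hence $V_ia_i$ and $V_ib_i$ occur in $T$, and the witness is in $E_r(T)$.

\medskip\noindent\textbf{Type 4: $s_i\ge\lambda$.}
Here the head lies in $\Pi$, and its content $u$ satisfies $c_i=u[p]$. Call an index of Type 4 \emph{repeated} if a smaller index of Type 4 has the same tag. We charge the non-repeated ones to their tags.

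Let $j$ be repeated, with tag $c'u$, and let $i<j$ be the previous index of Type 4 with this tag. The strings $S[s_i\dd\tau]$ and $S[s_j\dd\tau]$ have period $p$ and begin with the same $k+1$ symbols, so the second is a proper prefix of the first. Thus $[s_j\dd\tau]$ is not fresh, and $e_j>\tau+1$. Let
\[
z=S[s_j+1\dd\tau],\qquad a=S[\tau+1-p],\qquad b=S[\tau+1]\ne a.
\]
Then $zb$ is a prefix of $V_j$. An earlier occurrence of $z$ that lies in $\Pi$ is followed by $a$, and one that does not lie in $\Pi$ ends before $N$. Therefore, for every repeated $j$,
\begin{equation}\label{eq:inT}
\text{all occurrences of $S[s_j+1\dd\tau+1]$ starting before $s_j+1$ lie in $T$.}
\end{equation}
In particular, $c_jz$ occurs in $T$ and $c'zb$ occurs in $S[0\dd N]$.

Now $S[s_i\dd\tau]$ begins with $c_jza$. Since $c_jz$ occurs in $T$ and $c_iV_ia_i$ does not, $V_ia_i$ begins with $za$. The fixed earlier occurrence of $V_ia_i$ thus gives an occurrence of $za$ preceded by $c'$. As $c'$ precedes both $za$ and $zb$, it is not the sentinel. If this occurrence of $za$ lies in $T$, then $c'zb\in E_r(T)$, and we take $c'zb$ as the witness of $j$.

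Otherwise, this occurrence lies in $\Pi$, because $za$ has period $p$. It is preceded by $c'\ne u[p]$, so it starts at $\lambda$, and the tag is $S[\lambda-1\dd\lambda+k-1]$. Moreover, $i$ is not repeated, since \eqref{eq:inT} applied to $i$ would place the occurrence in $T$. So $j$ is the second index of Type 4 with this particular tag. There is at most one such $j$, and we leave it uncharged.

\medskip\noindent\textbf{Counting the tags.}
Fix $u$ of length $k$, and consider the indices charged to their tag whose head has content $u$. If one of them, $i$, has Type 2, then it is the only one by Lemma~\ref{lem:one-run}, and $L(u)$ contains both $c_i$ and $c_i'$. If all have Type 4, then their tags begin with distinct symbols of $L(u)$, all different from $u[p]\in L(u)$. In both cases there are at most $|L(u)|-1$ of them. By Eq.~\eqref{eq:degrees}, at most $B+1$ indices are charged to tags.

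\medskip\noindent\textbf{Counting the witnesses.}
Let $W$ indices have a witness. The \emph{ending} of a witness is its suffix $ua$ of length $k+1$. If $\Pi\ne\emptyset$, the ending determines the type. In Type 1, $u$ does not have period $p$. In Type 3, $ua$ has period $p$. In Type 4, $ua=S[\tau-k+1\dd\tau+1]$, so $u$ has period $p$ and $ua$ does not. Within each type, the witness of one index is not a suffix of the witness of another:
\begin{itemize}
\item in Type 1, the strings $u$ are distinct, by Lemma~\ref{lem:one-run};
\item in Type 3, no witness has period $p$, while all their proper suffixes do;
\item in Type 4, the witnesses are $c_j'S[s_j+1\dd\tau+1]$ with $c_j'\ne S[s_j]$.
\end{itemize}
So the witnesses form a suffix-free set of size $W$.

This description also shows that, for each $u$, at most one string $ua$ is an ending, except that there may be two for $u=S[\tau-k+1\dd\tau]$. Hence at least $B-1$ right-extensions of $S$ of length $k+1$ are not endings. By~\eqref{eq:old}, adding them to the witnesses gives a suffix-free subset of $E_r(T)$, so $W+B-1\le\sre(T)$. At most three indices were discarded or left uncharged, and therefore
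\[
m\le W+(B+1)+3\le\sre(T)+5.
\]
The second statement follows because every gain is at most $2$.
\end{proof}

For the lower bounds we use the alphabet $[1\dd\sigma]$ and the morphism $\varphi$ that maps the symbol $j$ to the string $j\,(j+1)\cdots\sigma$. It has two properties that we need.

\begin{observation}\label{obs:phi}
Let $Q,X,Y,v$ be strings over $[1\dd\sigma]$.
\begin{enumerate}
\item Every occurrence of a nonempty right-maximal substring of $\varphi(Q)$ ends where $\varphi(Q')$ ends, for some prefix $Q'$ of $Q$. This is because each $j<\sigma$ is always followed by $j+1$.
\item If $i<j$, then the longest common suffix of $\varphi(Xiv)$ and $\varphi(Yjv)$ is $\varphi(jv)$. This is because it is preceded by $j-1$ in the first string, and by $\sigma$ or by nothing in the second.
\end{enumerate}
\end{observation}

Let $Z_0=\epsilon$ and $Z_j=Z_{j-1}\,j\,Z_{j-1}$ be the Zimin words~\cite{Zim84}. By induction, each occurrence of $i$ in a Zimin word is preceded by $Z_{i-1}$, which in turn is a prefix of the word or is preceded by a symbol larger than $i$. For $\sigma\ge4$, define
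\[
Z=Z_{\sigma-1},\qquad Q=\prod_{j=1}^{\sigma-2}\bigl(Z\;j\;Z_{j-1}\;\sigma\bigr),\qquad T=\varphi(Q).
\]

\begin{lemma}\label{lem:zimin}
We have $\sre(T)\le\sigma$. If both $T$ and $\varphi(1Z)$ are substrings of $w'$, then $\sre(w')\ge3(\sigma-2)$.
\end{lemma}

\begin{proof}
Let $H=\varphi(Z\sigma Z)$, $\alpha_i=|\varphi(Z_{i-1})|$, and $\beta_i=|\varphi(iZ_{i-1})|$. Then
\[
0=\alpha_1<\beta_1=\alpha_2<\beta_2<\alpha_3<\beta_3<\dots<\alpha_\sigma=|\varphi(Z)|.
\]
For a proper prefix $Q'$ of $Q$, let $f(Q')$ be the length of the longest common suffix of $\varphi(Q')$ and $H$. Note that $Z\sigma Z$ ends with $iZ_{i-1}$ and with $iZ_{i-1}\sigma Z$, for every $i<\sigma$. We compute $f(Q')$ using Observation~\ref{obs:phi}, according to the position that follows $Q'$ in $Q$.
\begin{enumerate}
\item It holds a symbol $i$ inside one of the factors $Z$ or $Z_{j-1}$ of a block. Then $Q'$ equals $Z_{i-1}$ or ends with $i'Z_{i-1}$ for some $i'>i$. So $\alpha_i\le f(Q')<\beta_i$, where $i<\sigma$.
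\item It holds the final $\sigma$ of block $j$. As $Z$ ends with $jZ_{j-1}$, the prefix $Q'$ ends with $jZ_j$. So $f(Q')=\beta_{j+1}$, where $2\le j+1<\sigma$.
\item It holds the symbol $j$ that follows $Z$ in block $j$. If $j=1$, then $Q'=Z$ and $f(Q')=\alpha_\sigma$. Otherwise $Q'$ ends with $(j-1)Z_{j-1}\sigma Z$, and $f(Q')=\beta_j+1+\alpha_\sigma$.
\end{enumerate}
It follows that $f(Q')$ determines the symbol that follows $Q'$ in $Q$, which is also the symbol that follows $\varphi(Q')$ in $T$. If a string $u$ is not a suffix of $H$, then $f(Q')$ is the same for all $Q'$ such that $\varphi(Q')$ ends with $u$, and so $u$ is not right-maximal. All right-extensions of $T$ are thus suffixes of the $\sigma$ strings $Ha$, which proves $\sre(T)\le\sigma$.

For $j\in[1\dd\sigma-2]$, let $Y_j=\varphi(jZ_j)$. By Case 2, $Y_j$ is followed by $\sigma$ in $T$. It is followed by $j+1\ne\sigma$ in $\varphi(1Z)$, because $\varphi(j)$ is a suffix of $\varphi(1)$ and $Z_j(j+1)$ is a prefix of $Z$. In addition, $\varphi(Z)$ is followed in $T$ by each of $1,\dots,\sigma-2$. This gives $3(\sigma-2)$ right-extensions of $w'$.

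To see that they form a suffix-free set, note that $Y_j$ is not a suffix of $H$, and that $|Y_j|=\beta_{j+1}+1\le|\varphi(Z_{j+1})|$. Every string after $Y_j$ in the list $Y_1,\dots,Y_{\sigma-2},\varphi(Z)$ ends with $\varphi(Z_{j+1})$, which is a suffix of $H$. So no string in the list is a suffix of another.
\end{proof}

\begin{example}
For $\sigma=4$ we have $Z=1213121$ and $Q=Z\,14\,Z\,214$. The six right-extensions are $\varphi(11)$ followed by $2$ or $4$, $\varphi(2121)$ followed by $3$ or $4$, and $\varphi(Z)$ followed by $1$ or $2$.
\end{example}

\begin{corollary}\label{cor:mult-lower}
For every $\sigma\ge4$ and $\rho\in\ops$, there are $w$ and $w'\in\rho(w)$ with $\sigma\le\chi(w)\le\sigma+10$ and $\chi(w')\ge3\sigma-6$.
\end{corollary}

\begin{proof}
Write $\varphi(1)=x\sigma$, and let $\htag$ and $\amp$ be new symbols. Let $w$ be
\begin{align*}
&T\,\htag\,x\,\varphi(Z)\quad\text{(Ins)}, && T\,\htag\,x\,\amp\,\sigma\varphi(Z)\quad\text{(Del)},\\
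&T\,\htag\,x\,\amp\,\varphi(Z)\quad\text{(Sub)}, && T\,\htag\,\varphi(1)\quad\text{(Rot)}.
\end{align*}
Take $w'=T\htag\varphi(1Z)$ for the edits, and $w'=\varphi(1)T\htag$ for the rotation. Since $T$ begins with $\varphi(Z)$, Lemma~\ref{lem:zimin} gives $\chi(w')\ge3\sigma-6$ in all cases.

The string $w$ is obtained from $T$ by appending at most four pieces. Each piece is a new symbol, or one of the substrings $x$, $\varphi(1)$, $\varphi(Z)$, $\sigma\varphi(Z)$ of $T$. In the latter case, the two positions around the point of concatenation form a fresh interval, so there is only one crossing MFI. Each piece thus adds at most $2$ to $\sre$, and $\chi(w)\le\sigma+10$. Finally, $\chi(w)\ge\sigma$ because every symbol of $w$ is a right-extension.
\end{proof}

\subsection{String reversal}

We compare $\chi(w)$ and $\chi(w^R)$ with a quantity that reversal does not change: the total number of independent cycles in the extension graphs.

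\begin{lemma}\label{lem:rev-mult-upper}
If $w$ has $\sigma\ge1$ distinct symbols, then $\chi(w^R)\le(2-2/\sigma)\chi(w)+2/\sigma$.
\end{lemma}

\begin{proof}
Let $G_v$ have $e_v$ edges, $\ell_v$ left vertices, $r_v$ right vertices, and $k_v$ components. Its cycle rank is $\theta_v=e_v-\ell_v-r_v+k_v$. Let $\theta=\sum_v\theta_v$, where all sums range over $v\in\fact_w$. Let $n=|w|$ and $F=|\fact_w|$.

The sum $\sum_vr_v$ counts the nonempty substrings of $w\dol$, so it equals $F+n$. The same holds for $\sum_v\ell_v$. The sum $\sum_ve_v$ counts the substrings of $\dol w\dol$ of length at least two, so it equals $F-\sigma+2n$. Hence $\sum_v(e_v-\ell_v-r_v+1)=-\sigma$, that is,
\begin{equation}\label{eq:euler}
\sum_v(k_v-1)=\sigma+\theta.
\end{equation}
A disconnected graph has $k_v\le2(k_v-1)$, so Lemma~\ref{lem:components} gives $\chi(w^R)\le2(\sigma+\theta)$.

Now arrange $E_r(w\dol)$ as a forest, where the parent of a string is obtained by removing its first symbol. The forest has $\sigma+1$ roots and $\chi(w)$ leaves. Thus $\chi(w)-\sigma-1$ is the sum, over the internal nodes, of the number of children minus one. The children of $va$ correspond to the neighbors of $a$ in $G_v$ that have degree at least two.

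Repeatedly delete from $G_v$ the vertices of degree at most one. This preserves $\theta_v$ and removes the vertices $\dol$. Consider a remaining component, with $e$ edges, $\ell$ left vertices, and $r\le\sigma$ right vertices. Its right vertices contribute at least $e-r$ to $\chi(w)-\sigma-1$. Since $e-r\le r(\ell-1)\le\sigma(\ell-1)$, its contribution to $\theta$ is
\[
(e-r)-(\ell-1)\le(1-1/\sigma)(e-r).
\]
Summing over all components gives $\theta\le(1-1/\sigma)(\chi(w)-\sigma-1)$. Substituting this into $\chi(w^R)\le2(\sigma+\theta)$ proves the lemma.
\end{proof}

A \emph{de Bruijn sequence} of order $k$ over $[1\dd\sigma]$ contains every string of length $k$ exactly once. Such sequences exist for all $\sigma$ and $k$~\cite{AB51}.

\begin{lemma}\label{lem:rev-mult-lower}
Let $\sigma,k\ge2$, let $Q$ be a de Bruijn sequence of order $k$ over $[1\dd\sigma]$, and let $w=\varphi(Q)$. Then $\sre(w)\le\sigma^k$ and $\sre(w^R)\ge(2-2/\sigma)\sigma^k-2$.
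\end{lemma}

\begin{proof}
By Observation~\ref{obs:phi}, a nonempty right-maximal substring $u$ of $w$ is a common suffix of the images of two distinct prefixes of $Q$. The longest common suffix $v$ of those prefixes has length less than $k$, and $u$ is a suffix of $\varphi(jv)$ for some symbol $j$. So $u$ is a suffix of $\varphi(1^{k-|v|}v)$. There are $\sigma^{k-1}$ strings of this form, and hence $\sre(w)\le\sigma^k$.

Now take any string $jv$ of length $k$, with $j\ge2$, that is not a prefix of $Q$. Its image $\varphi(jv)$ occurs in $w$ preceded by $\sigma$. It also occurs preceded by $j-1$, inside $\varphi((j-1)v)$. There are at least $(\sigma-1)\sigma^{k-1}-1$ such images. They form a prefix-free set, because the images of distinct symbols begin with distinct symbols. Each gives two right-extensions of $w^R$, and all of these form a suffix-free set.
\end{proof}

\begin{proof}[Proof (of Theorem~\ref{thm:multiplicative})]
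By Lemmas~\ref{lem:reduction} and~\ref{lem:mult-upper}, $\chi(w')\le3(\chi(w)+2)+10+2$. Corollary~\ref{cor:mult-lower} gives the rest of Claim 1. The upper bound in Claim 2 is Lemma~\ref{lem:rev-mult-upper}. The strings of Lemma~\ref{lem:rev-mult-lower} satisfy $\chi(w)\le\sigma^k+2$, and so $\chi(w^R)\ge(2-2/\sigma)\chi(w)-6$. By the upper bound, $\chi(w)$ tends to infinity with $k$.
\end{proof}

The last two lemmas also separate binary alphabets from all larger ones in additive terms. The linear lower bound in~\cite{FNRU26} uses $\Theta(n)$ distinct symbols.

\begin{corollary}
Every binary string satisfies $|\chi(w^R)-\chi(w)|\le1$. For every fixed $\sigma\ge3$, there is a family over $\sigma$ symbols with $\chi(w^R)-\chi(w)=\Theta(n)$.
\end{corollary}

\begin{proof}
For the first statement, apply Lemma~\ref{lem:rev-mult-upper} to $w$ and to $w^R$. For the second, the strings of Lemma~\ref{lem:rev-mult-lower} have length $\Theta(\sigma^k)$, and their difference is at least $(1-2/\sigma)\sigma^k-4$.
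\end{proof}

\section{Conclusions and Open Questions}

We have found the leading terms of the additive and multiplicative sensitivity of $\chi$ to edits, rotations, and reversal. One edit or rotation increases $\chi$ by at most
\[
\min\{\,2\chi+O(1),\ 2\sqrt n+O(n^{1/4})\,\},
\]
and neither coefficient $2$ can be lowered. Reversal increases it by at most
\[
\min\{\,(1-2/\sigma)\chi+2/\sigma,\ (n+1)/4\,\},
\]
and again both coefficients are optimal.

Some finer questions remain. The second-order term in Claim 1 of Theorem~\ref{thm:additive} is not determined, and we do not know whether $O(n^{1/4})$ can be replaced by $O(1)$. We did not optimize the additive constant in Claim 1 of Theorem~\ref{thm:multiplicative}, so it is open whether $\chi(w')\le3\chi(w)$ holds for all nonempty strings. Finally, the strings that approach the factor $3$ use a growing alphabet. It would be interesting to find the optimal factor for edits on each fixed alphabet, as we did for reversal.

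\end{document}
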